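# A short proof of well-posedness and radial calibrability for the fourth-order total variation flow in $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giga, Kuroda and Łasica proved that $u_t=-\Delta\operatorname{div}(\nabla u/|\nabla u|)$ is uniquely solvable in $\mathbb R^n$ for every $n\ge1$, including for data of nonzero mass when $n\le2$. We give a short proof. Existence follows by inserting two test functions into one variational inequality, and uniqueness follows from one integration by parts. We also reprove their classification of calibrable radial sets by counting zeros, without solving the boundary value problem on an annulus. Their two theorems on explicit solutions are then deduced.

## 1. Introduction

### Setting

Fix a radial function $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$ and $\int\rho=1$, and put $\rho_R(x)=R^{-n}\rho(x/R)$.

Let $V$ be the space of $v\in L^1_{\rm loc}(\mathbb R^n)$ with $\nabla v\in L^2$. If $n\ge3$, we also require $v\in L^{2^*}$, where $2^*=2n/(n-2)$. This is a Hilbert space with
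$$\|v\|_V^2=\|\nabla v\|_2^2+\Big(\int\rho v\Big)^2 .$$
Test functions are dense in $V$ for the seminorm $\|\nabla\cdot\|_2$. For $n\ge3$ this seminorm is equivalent to the norm, by Sobolev's inequality. See [Gal, Ch. II] for these standard facts.

Let $E$ be the dual of $V$. For $f\in V$, define $-\Delta f\in E$ by $\langle-\Delta f,v\rangle=\int\nabla f\cdot\nabla v$. These functionals form a Hilbert space $H$ with inner product
$$(-\Delta f,h)_H=\langle h,f\rangle, \tag{1}$$
and $\Delta C_c^\infty$ is dense in $H$. By the Riesz representation theorem, every $u\in E$ can be written as
$$u=-\Delta f+c\rho,\qquad f\in V,\quad c\in\mathbb R. \tag{2}$$
For $n\ge3$ we have $H=E$. For $n\le2$, $H$ is the closed hyperplane $\{u:\langle u,1\rangle=0\}$. In [GKL], the spaces $V,E,H$ are called $E^1_0,E^{-1},D^{-1}$.

The total variation of $u\in E$ is
$$TV(u)=\sup\{-\langle u,\operatorname{div}\phi\rangle:\ \phi\in C_c^\infty(\mathbb R^n;\mathbb R^n),\ |\phi|\le1\}.$$
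It is convex, subadditive and lower semicontinuous. On test functions it equals $\|\nabla u\|_1$.

**Definition** ([GKL, Definition 1]). A *solution with datum* $u_0\in E$ is a curve $u\in C([0,\infty);E)$ with $u(0)=u_0$ and $u_t\in L^2_{\rm loc}((0,\infty);H)$, for which there is $Z\in L^\infty((0,\infty)\times\mathbb R^n;\mathbb R^n)$ such that, for a.e. $t$,
$$|Z|\le1,\qquad \operatorname{div}Z\in V,\qquad u_t=-\Delta\operatorname{div}Z,\qquad -\langle u,\operatorname{div}Z\rangle=TV(u). \tag{3}$$

### The theorems

The main theorem is the following.

**Theorem A** ([GKL, Theorem 2]). *For every $n\ge1$ and every $u_0\in E$ there is exactly one solution with datum $u_0$.*

Let $U$ be a smooth open set with outer normal $\nu$, and let $\kappa=\operatorname{div}\nu$. A *signature* is a continuous function $\chi:\partial U\to\{\pm1\}$. A *calibration* is a field $Z$ on $U$ such that $|Z|\le1$, $\nabla\operatorname{div}Z\in L^2(U)$, $\Delta\operatorname{div}Z$ is constant, and
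$$Z\cdot\nu=\chi,\qquad \operatorname{div}Z=\chi\kappa\qquad\text{on }\partial U.$$
If one exists, $U$ is *calibrable*.

**Theorem B** ([GKL, Theorem 3]). *For constant signature:*

1. *Every ball is calibrable.*
2. *The exterior of a ball is calibrable if and only if $n\ne2$.*
3. *If $n\ne2$, every annulus is calibrable.*
4. *If $n=2$, there is $Q_*\in(1,\infty)$ such that $\{R_0<|x|<R_1\}$ is calibrable if and only if $R_1/R_0\le Q_*$.*

### Earlier proofs and what is new

Both theorems are due to Giga, Kuroda and Łasica. I know of no proofs other than theirs. Their later survey [GKL2] follows the same route to Theorem A and refers to [GKL] for the details. The flow was treated earlier on the torus [GK, GMR] and in bounded domains [GKM].

What is new here is the proofs. The table shows how the steps of [GKL] are replaced.

| In [GKL] | Here |
|---|---|
| Strict approximation of $u$, using a weighted Sobolev–Poincaré inequality and separate arguments for $n=1$, $n=2$, $n\ge3$ (§2) | Cut off $Z$, and integrate the error along coordinate lines |
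| Computation of the polar and the subdifferential of $TV$, then a covering and limiting argument in time to make $Z$ measurable (§3) | One application of Hahn–Banach in space-time, and the mean value property |
| A second duality argument in $E$ for $n\le2$, followed by projection to $H$ (§4) | The competitor $c\rho_R$, which spreads the mass at vanishing cost |
| Explicit solution of two $4\times4$ systems and sign analysis of the resulting expressions (§6.3) | Counting zeros |

Several ingredients are classical. Lemma 1 is a whole-space formula of Anzellotti's type [An], and mollification of the field is used on the torus in [GMR]. Producing a bounded field by Hahn–Banach is a standard device; see for example [BB]. Zero counting is the basic method for Chebyshev systems [KS].

No result of [GKL] is used. As in that paper, we start from the abstract theorem of Kōmura and Brezis.

**Kōmura–Brezis theorem** ([Br, Théorème 3.2]). *Let $F:H\to[0,\infty]$ be convex, lower semicontinuous, and finite on a dense subset of a Hilbert space $H$. For each $w_0\in H$ there is $w\in C([0,\infty);H)$, locally Lipschitz on $(0,\infty)$, with $w(0)=w_0$ and $F(w(t))<\infty$ for all $t>0$, such that for a.e. $t$*
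$$F(w)\le F(w+h)+(w_t,h)_H\qquad\text{for all }h\in H.$$

Sections 2 and 3 contain the whole proof of Theorem A. Section 4 is independent of them and proves Theorem B.

## 2. Integration by parts

If $TV(u)<\infty$, the Riesz theorem gives a vector measure $Du$ of total variation $TV(u)$ such that
$$-\langle u,\operatorname{div}\phi\rangle=\int\phi\cdot dDu\qquad\text{for }\phi\in C_c^\infty(\mathbb R^n;\mathbb R^n). \tag{4}$$
Also, by (2), if $v\in V$ vanishes on $B_R$ with $R\ge1$, then
$$|\langle u,v\rangle|\le\|\nabla f\|_{L^2(\{|x|>R\})}\,\|\nabla v\|_2. \tag{5}$$
Fix $\theta\in C_c^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. Put $\eta_R(x)=\prod_{i=1}^n\theta(x_i/R)$.

**Lemma 1.** *Let $u\in E$ with $TV(u)<\infty$, and let $|Z|\le1$ with $\operatorname{div}Z\in V$. Then*
$$-\langle u,\operatorname{div}Z\rangle=\lim_{\varepsilon\to0}\int(\rho_\varepsilon*Z)\cdot dDu\ \le\ TV(u).$$

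*Proof.* We have $\rho_\varepsilon*\operatorname{div}Z\to\operatorname{div}Z$ in $V$. So it suffices to prove $-\langle u,v\rangle=\int Z\cdot dDu$ when $Z$ is smooth and $v=\operatorname{div}Z$ is bounded. By (4),
$$\int\eta_RZ\cdot dDu=-\langle u,\eta_Rv\rangle-\sum_{i=1}^n\langle u,Z_i\,\partial_i\eta_R\rangle .$$
As $R\to\infty$, the left side tends to $\int Z\cdot dDu$.

The norm $\|v\nabla\eta_R\|_2$ stays bounded. Indeed, it is at most $\|v\|_\infty\|\nabla\eta_R\|_2$ if $n\le2$, and at most $\|v\|_{2^*}\|\nabla\eta_R\|_n$ if $n\ge3$. Applying (5) to $(1-\eta_R)v$ gives $\langle u,\eta_Rv\rangle\to\langle u,v\rangle$.

It remains to show that each term of the sum tends to zero. Take $i=1$, fix $R$, write $x=(x_1,x')$, and set
$$g=Z_1\partial_1\eta_R,\qquad Y(x)=\int_0^{x_1}g(s,x')\,ds.$$
Then $|Y|\le\|\theta'\|_1$, and $Y=0$ for $|x_1|\le R$. Moreover $Y$ is smooth, has bounded gradient, and vanishes for large $|x'|$. For $L\ge2R$,
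$$\partial_1\big(\theta(x_1/L)\,Y\big)=g+e_L,\qquad e_L=L^{-1}\theta'(x_1/L)\,Y.$$
The gradient of $e_L$ is $O(1/L)$ and is supported in a set of volume $O(L)$. Hence $\langle u,e_L\rangle\to0$ as $L\to\infty$, by (5). Apply (4) to the field $(\theta(x_1/L)Y,0,\dots,0)$ and let $L\to\infty$. This gives
$$|\langle u,g\rangle|=\Big|\int Y\,dD_1u\Big|\le\|\theta'\|_1\,|Du|(\{|x_1|>R\}),$$
which tends to zero as $R\to\infty$. ∎

## 3. Proof of Theorem A

### Uniqueness

Let $(u^1,Z^1)$ and $(u^2,Z^2)$ be solutions with datum $u_0$. Since $u^i_t\in H$ and $H$ is closed, $u^i(t)-u_0\in H$. By (1), (3) and Lemma 1, for a.e. $t$,
$$
\begin{aligned}
\frac12\frac d{dt}\|u^1-u^2\|_H^2
&=\langle u^1-u^2,\operatorname{div}Z^1-\operatorname{div}Z^2\rangle\\
&=\big[-\langle u^1,\operatorname{div}Z^2\rangle-TV(u^1)\big]+\big[-\langle u^2,\operatorname{div}Z^1\rangle-TV(u^2)\big]\le0.
\end{aligned}
$$
Continuity at $t=0$ gives $u^1=u^2$. The same argument gives uniqueness on any interval $[0,T)$.

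### Existence

Write $u_0=c\rho+w_0$ with $w_0\in H$. The functional $F(w)=TV(c\rho+w)$ is finite on the dense set $\Delta C_c^\infty$, so the Kōmura–Brezis theorem applies. The curve $u=c\rho+w$ has the required datum and time regularity. For a.e. $t$ it satisfies $TV(u)<\infty$ and
$$TV(u)\le TV(u+h)+(u_t,h)_H\qquad\text{for all }h\in H. \tag{6}$$

**Step 1: the field.** Take $h=\pm\Delta\varphi$ in (6), with $\varphi\in C_c^\infty(\mathbb R^n)$. Subadditivity and (1) give $|\langle u_t,\varphi\rangle|\le\|\nabla\Delta\varphi\|_1$. Therefore
$$\Big|\int_0^\infty\langle u_t,\varphi\rangle\,dt\Big|\le\iint|\nabla\Delta\varphi|\,dx\,dt\qquad\text{for all }\varphi\in C_c^\infty((0,\infty)\times\mathbb R^n).$$
Thus $\nabla\Delta\varphi\mapsto\int\langle u_t,\varphi\rangle\,dt$ is a well-defined linear functional of norm at most one on a subspace of $L^1((0,\infty)\times\mathbb R^n;\mathbb R^n)$. By Hahn–Banach, there is a jointly measurable field $Z$ with $|Z|\le1$ and
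$$\int_0^\infty\langle u_t,\varphi\rangle\,dt=\iint Z\cdot\nabla\Delta\varphi\,dx\,dt.$$
Take $\varphi=\alpha(t)\beta(x)$, with $\beta$ in a countable set that is dense in $C_c^\infty$ for the norm $\|\beta\|_V+\|\nabla\Delta\beta\|_1$. It follows that, for a.e. $t$,
$$u_t=-\Delta\operatorname{div}Z\quad\text{in }\mathcal D'(\mathbb R^n).$$
Fix such a time at which (6) also holds.

**Step 2: $\operatorname{div}Z\in V$.** Write $u_t=-\Delta v$ with $v\in V$. The distribution $k=\operatorname{div}Z-v$ is harmonic. By Weyl's lemma and the mean value property,
$$k=\rho_R*\operatorname{div}Z-\rho_R*v\qquad\text{for every }R>0.$$
Let $R\to\infty$. Since $Z$ is bounded, the first term and its gradient tend to zero uniformly. By Hölder's inequality, $\rho_R*G\to0$ uniformly whenever $G\in L^p$ with $p<\infty$. Taking $G=\nabla v$ shows that $k$ is constant. If $n\ge3$, taking $G=v$ shows that $k=0$. Hence in every dimension $\operatorname{div}Z\in V$, and $u_t=-\Delta\operatorname{div}Z$ in $H$.

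**Step 3: the identity for $TV$.** Take $h=c\rho_R-u$ in (6). This lies in $H$ because $\rho_R$ and $\rho$ have the same integral. We obtain
$$TV(u)\le TV(c\rho_R)+\langle c\rho_R-u,\operatorname{div}Z\rangle\le2|c|\,\|\nabla\rho_R\|_1-\langle u,\operatorname{div}Z\rangle .$$
Since $\|\nabla\rho_R\|_1=\|\nabla\rho\|_1/R\to0$, this gives $TV(u)\le-\langle u,\operatorname{div}Z\rangle$. Lemma 1 gives the reverse inequality. All of (3) now holds. ∎

## 4. Proof of Theorem B

### Radial profiles

The conditions on a calibration of a radial set are convex and invariant under $O(n)$. So we may replace $Z$ by its average $\int_{O(n)}A^{-1}Z(Ax)\,dA$. The value of this average at $x$ is fixed by every reflection that fixes $x$. It therefore suffices to consider fields $Z=z(r)\,x/r$, where $r=|x|$.

For such a field, $\operatorname{div}Z=r^{1-n}(r^{n-1}z)'$. Integrating, we find that $\Delta\operatorname{div}Z$ is constant exactly when $z$ belongs to
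$$S_n=\operatorname{span}\{r^{1-n},r^{3-n},r,r^3\}\quad(n\ne2),\qquad S_2=\operatorname{span}\{r^{-1},r,r\log r,r^3\}.$$
On a boundary sphere with $\nu=\pm x/r$, the boundary conditions read $z=\pm\chi$ and $z'=0$. We may rescale, and we may change the signs of $Z$ and $\chi$ together.

**Parts 1 and 2.** For the unit ball and its exterior, take
$$z_{\rm in}=\tfrac12r^3-\tfrac32r,\qquad z_{\rm out}=-\tfrac{n-1}2\,r^{3-n}+\tfrac{n-3}2\,r^{1-n}\quad(n\ne2). \tag{7}$$
Both have $z(1)=-1$ and $z'(1)=0$. On $[0,1]$, $z_{\rm in}$ decreases from $0$ to $-1$, and its field is polynomial. For $n=1,3$ we have $z_{\rm out}\equiv-1$. For $n\ge4$, $z_{\rm out}$ increases from $-1$ to $0$ on $[1,\infty)$. The exterior field has divergence $-(n-1)r^{2-n}$, whose gradient is square integrable on $\{r>1\}$. So these fields are calibrations.

For $n=2$, the only elements of $S_2$ bounded at infinity are the multiples of $1/r$. None has $z(1)=-1$ and $z'(1)=0$.

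### Counting zeros

All zeros below are in $(0,\infty)$ and are counted with multiplicity. We use Descartes' rule: a nonzero real Laurent polynomial has at most as many zeros as its sequence of nonzero coefficients has sign changes. Coefficients are listed by increasing exponent.

**Lemma 2.** *A nonzero $z\in S_n$ has at most three zeros. If $z$ is nonconstant, the same holds for $z'$.*

*Proof.* For $n\ne2$, the first claim follows from Descartes' rule. For $n=2$, $(z/r)'$ is a Laurent polynomial with at most three terms. Either it vanishes identically and $z$ has no zeros, or it has at most two zeros and Rolle's theorem applies. The second claim follows because $rz'\in S_n$. ∎

By Lemma 2, for $Q>1$ the linear map $z\mapsto(z(1),z'(1),z(Q),z'(Q))$ from $S_n$ to $\mathbb R^4$ is injective, hence bijective. Let $z_Q\in S_n$ be the unique function with
$$z_Q(1)=1,\qquad z_Q(Q)=-1,\qquad z_Q'(1)=z_Q'(Q)=0.$$
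The annulus $\{1<r<Q\}$ is calibrable exactly when $|z_Q|\le1$ on $[1,Q]$. This holds if $z_Q'$ has no zero in $(1,Q)$.

**Part 3.** Write $z=z_Q$. For $n=1,3$, the derivative $z'$ has at most three terms, so $1$ and $Q$ are its only zeros.

Let $n\ge4$, so that $1-n<3-n<0<1<3$. Suppose $z'$ has a third zero. Then its four coefficients alternate in sign. Hence, for some $\sigma=\pm1$, the coefficients of $\sigma z$ have signs $(+,-,-,+)$. Those of $\sigma z-1$ have signs $(+,-,-,-,+)$, so $\sigma z-1$ has at most two zeros.

But $\sigma z-1$ is positive near $0$ and near $\infty$, and equals $-2$ at one endpoint of $[1,Q]$. So it has two distinct zeros. It also has a multiple zero at the other endpoint. This makes at least three zeros, a contradiction.

**Part 4.** Let $n=2$. We show that the annulus is calibrable exactly when $z_Q''(1)\le0$, that $z_Q''(1)$ is strictly increasing in $Q$, and that it vanishes for some $Q_*$.

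*The criterion.* Write $z=z_Q$. The function $\operatorname{div}Z$ has boundary values $1$ and $-1/Q$. By the divergence theorem, its mean over the annulus is $-2/(Q-1)$, which is smaller than both. By the minimum principle, the constant $\Delta\operatorname{div}Z$ is positive. This constant is $16$ times the coefficient of $r^3$ in $z$. Hence $z'>0$ for large $r$.

Suppose $z'$ had two zeros in $[Q,\infty)$. Together with the zero at $1$, these would be all its zeros. Then $z'$ would be negative on $(1,Q)$, and hence negative for large $r$, which is false. So $Q$ is a simple zero of $z'$, and $z'>0$ on $(Q,\infty)$. Two cases remain.

- $z'<0$ on $(1,Q)$. Then $|z|\le1$ there, and $z''(1)\le0$.
- $z'$ has one zero in $(1,Q)$. Then all three zeros are simple, so $z$ first increases and then decreases. Thus $z''(1)>0$, and $z$ exceeds $1$.

This proves the criterion. In both cases,
$$z_Q>-1\quad\text{on }[1,\infty)\setminus\{Q\}. \tag{8}$$

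*Monotonicity.* Let $1<Q<P$ and $d=z_P-z_Q$. By (8), $d(Q)>0>d(P)$. So $d$ has a zero in $(Q,P)$, as well as a double zero at $1$. By Lemma 2 it has no others. Hence $d>0$ on $(1,Q]$ and $d''(1)>0$.

*The threshold.* Consider the following elements of $S_2$:
$$p=\tfrac34r-\tfrac12r\log r+\tfrac1{4r},\qquad q=r^3-4r\log r-\tfrac1r.$$
Both $p-1$ and $q$ vanish at $1$ together with their first two derivatives. By Lemma 2, $q$ has no other zero, so $q>0$ on $(1,\infty)$.

The quotient $-(1+p)/q$ tends to $-\infty$ as $r\downarrow1$, is positive for large $r$, and tends to $0$ at infinity. It therefore attains its maximum $\beta$ at some $Q_*\in(1,\infty)$. Then $p+\beta q\ge-1$ on $(1,\infty)$, with equality at $Q_*$. So $p+\beta q$ satisfies the four conditions defining $z_{Q_*}$, and $z_{Q_*}''(1)=0$. ∎

## 5. The explicit solutions

For completeness we deduce the other two theorems stated in the introduction of [GKL]. The ansatz and the resulting ODEs are theirs.

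Elements of $E$ are determined by their action on test functions. Indeed, suppose $u\in E$ vanishes on test functions. If $n\le2$, then (5) with $v=1-\eta_R$ gives $\langle u,1\rangle=0$. So $u\in H$ in every dimension, and $u=0$ by density.

A *stack* is a radial function in $E$ that is piecewise constant with finitely many jumps. It vanishes near infinity, because $\langle u,\eta_R\rangle=O(1+R^{n/2-1})=o(R^n)$. Thus a stack with $N$ jumps has the form
$$\sum_{j=1}^Nb_j\mathbf 1_{B_{R_j}},\qquad 0<R_1<\dots<R_N,\quad b_j\ne0. \tag{9}$$
Conversely, every such function lies in $E$ by Poincaré's inequality.

**Theorem C** ([GKL, Theorems 4 and 5]).

1. *If $n\ne2$ and $u_0$ is a stack, then $u(t)$ is a stack for all $t$.*

2. *Let $n\ne2$ and $u_0=a_0\mathbf 1_{B_{R_0}}$ with $a_0>0$. Put $\tau=1-n(4n-10)t/(a_0R_0^3)$. While $\tau>0$,*
$$u=a\mathbf 1_{B_R},\qquad a=a_0\tau^{\frac{n+2}{4n-10}},\qquad R=R_0\tau^{\frac{n-4}{4n-10}}.$$
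*For $n=1$ this covers all $t\ge0$. For $n\ge3$, $u=0$ once $\tau\le0$.*

3. *Let $n=2$, with the same datum, and put $m=\sqrt{a_0^2R_0^6+9t^2}$. For all $t\ge0$,*
$$u=a\mathbf 1_{B_R}+\frac t{|x|^3}\mathbf 1_{\mathbb R^2\setminus B_R},\qquad R=\frac{m+3t}{a_0R_0^2},\qquad a=\frac{m+t}{R^3}.$$
*Here $R$ increases to $\infty$, $a$ decreases to $0$, and $a-t/R^3>0$.*

*Proof.* We use the following criterion. Suppose that on a time interval $[0,T)$:

- $Z$ is continuous, $|Z|\le1$, and $t\mapsto\operatorname{div}Z$ is continuous into $V$;
- $u(t)=u_0-\int_0^t\Delta\operatorname{div}Z\,ds$ as distributions;
- $Du(t)$ is a finite measure, and $Z=Du/|Du|$ holds $|Du|$-a.e.

Then $u$ is a $C^1$ curve in $u_0+H$, and Lemma 1 gives $-\langle u,\operatorname{div}Z\rangle=\int Z\cdot dDu=TV(u)$. By uniqueness, $u$ is the solution on $[0,T)$.

*Part 1.* We first check that annuli with mixed signature are calibrable for $n\ne2$. Let $z\in S_n$ satisfy $z=-1$ and $z'=0$ at both $1$ and $Q$. For $n=1,3$ we have $z\equiv-1$. For $n\ge4$, the function $z+1$ has two double zeros and constant term $1$. Its coefficients therefore have signs $(+,-,+,-,+)$ and it has no further zeros, so $z\ge-1$. The function $z$ has signs $(+,-,-,+)$, hence at most two zeros. There is one in $(0,1)$ and one in $(Q,\infty)$. Thus $-1\le z<0$ on $[1,Q]$.

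Given a stack (9), paste the calibrations of its pieces, choosing $z(R_j)=-\operatorname{sgn}b_j$ and $z'(R_j)=0$. Then $Z$ and $\operatorname{div}Z$ are continuous, $\operatorname{div}Z\in V$, and $Z=Du/|Du|$ on the jump spheres. Writing $\delta_R$ for surface measure on $\partial B_R$, we have
$$-\Delta\operatorname{div}Z=\sum_j\big(\mu_j\mathbf 1_{B_{R_j}}+d_j\delta_{R_j}\big).$$
For fixed signs of the $b_j$, the numbers $\mu_j,d_j$ depend smoothly on the radii, by Cramer's rule. By dominated convergence, $\operatorname{div}Z\in V$ depends continuously on them. Solve
$$\dot b_j=\mu_j,\qquad \dot R_j=d_j/b_j$$
in the open parameter set (9), on a maximal interval $[0,T)$. By the criterion, this gives the solution on $[0,T)$.

Suppose $T<\infty$. Choose $t_k\uparrow T$ such that each $R_j(t_k)$ tends to some $r_j\in[0,\infty]$. By the construction in Section 3, $TV(u(T))<\infty$. So $u(T)$ is a locally integrable function, as is any distribution whose gradient is a measure. Since $u(t_k)\to u(T)$ in $E$, this function is constant on each shell between the limiting radii. It is therefore a stack with at most $N$ jumps.

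If it had $N$ jumps, the $r_j$ would be distinct, positive and finite, and the $b_j(t_k)$ would have nonzero limits. This contradicts the maximality of $T$. So $u(T)$ has fewer than $N$ jumps. Restarting at time $T$, we conclude by induction on $N$. For $N=0$ the solution is zero.

*Part 2.* By (7), $\operatorname{div}Z$ equals
$$\frac{(n+2)r^2}{2R^3}-\frac{3n}{2R}\quad\text{for }r<R,\qquad -(n-1)R^{n-3}r^{2-n}\quad\text{for }r>R.$$
The system above becomes
$$\dot a=-\frac{n(n+2)}{R^3},\qquad a\dot R=\frac{(n+2)-(n-1)(n-2)}{R^2}=-\frac{n(n-4)}{R^2}.$$
Hence $\frac d{dt}(aR^3)=-n(4n-10)$, and the formulas follow. For $n\ge3$ the maximal interval ends when $\tau=0$. The number of jumps then drops to zero, so $u=0$ from that time on.

*Part 3.* Use $z=z_{\rm in}(r/R)$ for $r<R$ and $z=-1$ for $r\ge R$. Then $\operatorname{div}Z\in V$ depends continuously on $R$, and
$$-\Delta\operatorname{div}Z=-8R^{-3}\mathbf 1_{B_R}+|x|^{-3}\mathbf 1_{\mathbb R^2\setminus B_R}+3R^{-2}\delta_R.$$
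Since $\dot m=9t/m$, the stated functions satisfy
$$\dot R=3R/m,\qquad \dot a=-8R^{-3},\qquad a-tR^{-3}=mR^{-3}>0.$$
In particular $(a-tR^{-3})\dot R=3R^{-2}$, so $u_t=-\Delta\operatorname{div}Z$. The function $u$ has finite total variation, is radially nonincreasing, and is constant on $B_R$. Hence $Z=-x/|x|=Du/|Du|$ holds $|Du|$-a.e., and the criterion applies. The monotonicity and limits of $a$ and $R$ follow from the formulas. ∎
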